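# EXACT RESULTS FOR RELAXATION BY TUNNELLING IN DIELECTRIC GLASSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acoustic response of the tunnelling model is derived from the spin-boson Hamiltonian without decoupling and without expansion in the phonon coupling. At every temperature and coupling strength, the band-averaged internal friction tends to the plateau value $\pi C/2$ at low frequency. The sound velocity is fixed by the mean logarithm of the multiphonon rate. An explicit inequality, valid for an arbitrary environment, also bounds the frequency-averaged velocity shift outside this limit. For vitreous silica it allows about half of the decrease observed up to 19 K. The linear temperature laws attributed to incoherent tunnelling therefore do not follow from the model.

PACS. 61.40; 62.65; 63.50

&nbsp;

The tunnelling model [1] ascribes the low-temperature anomalies of glasses to two-level systems (TLS) with widely distributed parameters. With one-phonon relaxation it gives a constant internal friction and a logarithmic sound velocity [2]. Above a few Kelvin the measured absorption rises and the velocity falls linearly with temperature [3]. Neu and Würger [4] obtained both effects from a mode-coupling approximation for overdamped TLS, and their theory was applied to oxide glasses up to 20 K [5]. Würger later derived a multiphonon rate from a blip expansion [6]. Other work invokes thermal activation [7–9], but leaves multiphonon tunnelling out rather than excluding it. The closest rigorous results [10] allow arbitrary phonon coupling, but concern a single TLS with fixed bias and sufficiently small tunnelling amplitude.

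This letter treats the whole ensemble exactly. We first prove a bound, eqs. (13) and (14), which does not depend on the environment. We then determine the low-frequency response for the phonon bath of [4], including the temperature-dependent additive term in the velocity, eqs. (26)–(28). Inserting a golden-rule rate into Jäckle's relaxation formula [2] would suggest the latter result. We show that it is exact, although the ensemble contains TLS with arbitrarily small bias and with large tunnelling amplitude.

We set $\hbar=k_B=1$ and $\beta=1/T$. The Hamiltonian is [4,11]

$$H=-\tfrac12\Delta_0\sigma_x+\tfrac12\Delta\sigma_z+\gamma e\sigma_z+H_B ,\tag{1}$$

with $H_B=\sum_k\omega_kb_k^\dagger b_k$, $2\gamma e=\sum_kc_k(b_k+b_k^\dagger)$ and

$$J(\omega)=\sum_kc_k^2\,\delta(\omega-\omega_k)=\tilde\gamma^2\omega^3e^{-\omega/\omega_D}.\tag{2}$$

The parameters have the density $\bar P/2\Delta_0$ for real $\Delta$ and $\Delta_{\min}\le\Delta_0\le\Delta_{\max}$. This is the usual $\bar P/\Delta_0$ for $\Delta\ge0$. We allow $\Delta_{\min}=0$.

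Let $\nu$ be the even positive measure whose Fourier transform is $\frac12\langle\{\sigma_z(t),\sigma_z\}\rangle-\langle\sigma_z\rangle^2$. The susceptibility of one TLS is

$$\chi(z)=\int\frac{\omega^2}{\omega^2-z^2}\,\mu(d\omega),\qquad \mu(d\omega)=\frac2\omega\tanh\frac{\beta\omega}2\;\nu(d\omega).\tag{3}$$

We average in two stages,

$$F(z,\Delta_0)=\frac14\int_{-\infty}^\infty\chi(z)\,d\Delta,\qquad X(z)=2\int_{\Delta_{\min}}^{\Delta_{\max}}F(z,\Delta_0)\,\frac{d\Delta_0}{\Delta_0}.\tag{4}$$

With $C=\bar P\gamma^2/\varrho v^2$, where $\varrho$ is the mass density and $v$ the sound velocity, the observables of [4] are

$$Q^{-1}=C\,\mathrm{Im}\,X(\omega+i0),\qquad \frac{\delta v}{v}=-\frac C2\,\mathrm{Re}\,X(\omega+i0).\tag{5}$$

For $\lambda>0$, $\chi(i\lambda)$ decreases with $\lambda$. It is at most the isothermal susceptibility $\chi_T=\mu(\mathbb R)=-2\,\partial\langle\sigma_z\rangle/\partial\Delta\le\beta$. Since $\langle\sigma_z\rangle$ runs from $1$ to $-1$ (see (10) below), we have the sum rule

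$$\frac14\int\chi_T\,d\Delta=1,\qquad 0\le F(i\lambda,\Delta_0)\le1 .\tag{6}$$

**(i)** Consider first an *arbitrary environment*,

$$H=-\tfrac12\Delta_0(\sigma_+B+\sigma_-B^\dagger)+\tfrac12\Delta\sigma_z+P_+H_++P_-H_- ,\tag{7}$$

where $P_\pm=(1\pm\sigma_z)/2$ and $\sigma_+=|+\rangle\langle-|$. The environment operators need only satisfy $\|B\|\le1$ and $Z_\pm=\mathrm{tr}\,e^{-\beta H_\pm}<\infty$, with $H_\pm$ self-adjoint. A shift of $\Delta$ leaves $F$ unchanged, so we may assume $Z_+=Z_-=Z$. Put $U=e^{-iHt}$.

*(a) Flip probability.* Start from $|+\rangle\otimes\xi$ with $\|\xi\|=1$ and $t>0$. After unitary factors are removed, the two spin components obey

$$\dot a=\tfrac i2\Delta_0B_t\,b,\qquad \dot b=i\Delta\,b+\tfrac i2\Delta_0B_t^\dagger a,\qquad B_t=e^{iH_+t}Be^{-iH_-t},$$

with $a(0)=\xi$ and $b(0)=0$. The solution is entire in $\Delta$, and

$$\frac d{dt}\big(\|a\|^2+\|b\|^2\big)=-2\,\mathrm{Im}\Delta\;\|b\|^2 .$$

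Hence $h(\Delta)=1-\mathrm{Re}\langle\xi,a(t)\rangle$ is harmonic, bounded and non-negative for $\mathrm{Im}\,\Delta\ge0$.

At $\Delta=i\kappa$ the equation for $b$ gives $\|b\|\le\Delta_0/2\kappa$. The equation for $a$ then gives $h(i\kappa)\le\Delta_0^2t/4\kappa$. By Poisson's formula,

$$\int\frac{\kappa^2}{\kappa^2+\Delta^2}\,h(\Delta)\,d\Delta=\pi\kappa\,h(i\kappa)\le\frac\pi4\Delta_0^2t .$$

For real $\Delta$ we have $\|b\|^2=1-\|a\|^2\le2h$. Letting $\kappa\to\infty$ yields $\int\|b\|^2d\Delta\le\pi\Delta_0^2t/2$. The same argument applies to the other spin state and to negative times. The flip probabilities $q_\pm(t)$ from the initial states $P_\pm e^{-\beta H_\pm}/Z$ therefore satisfy

$$\int q_\pm(t)\,d\Delta\le\frac\pi2\Delta_0^2|t| .\tag{8}$$

For unitary $B$ the right side is the golden-rule value, so higher orders can only lower the integral. The use of analyticity here follows the idea of the Zakharov–Shabat trace formula, or nonlinear Plancherel identity [12].

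*(b) Equilibrium state.* Eq. (8) requires an initial state independent of $\Delta$, so we must control the true Gibbs state. Let $\Psi=e^{-\beta H/2}$, let $\Psi_0$ be its value at $\Delta_0=0$, and put $d=\|\Psi-\Psi_0\|_2/\|\Psi_0\|_2$ in the Hilbert–Schmidt norm. The Peierls–Bogoliubov inequality gives $\|\Psi\|_2\ge\|\Psi_0\|_2$.

Expand $\Psi$ in powers of $\Delta_0$. Each term contains factors $B$, $B^\dagger$ and $e^{-s_jH_\pm}$ with $\sum s_j=\beta/2$. By Hölder's inequality the Hilbert–Schmidt norm of their product is at most $\prod Z^{s_j/\beta}=Z^{1/2}$. The remaining scalar coefficients are positive and equal those of an isolated TLS. Estimating each of the four spin blocks separately gives

$$d^2\le\frac{\mathrm{tr}\,(e^{-x\sigma_z+y\sigma_x}-e^{-x\sigma_z})^2}{2\cosh2x},\qquad x=\frac{\beta\Delta}4,\quad y=\frac{\beta\Delta_0}4 .\tag{9}$$

With $R^2=x^2+y^2$ and $\ell(r)=\sinh r/r$, half of this trace is

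$$(\cosh R-\cosh x)^2+x^2\big(\ell(R)-\ell(x)\big)^2+y^2\ell(R)^2 .$$

For $r>0$ we have $0\le\ell'/\ell\le\min(1,r/3)$. Each of the first two terms is thus at most $\big(\int_{|x|}^Rr\ell\,dr\big)^2\le y^4\ell(R)^2/4$, and $\ell(R)\le e^{y^2/6}\ell(x)$. Also $\cosh 2x/\ell(x)^2=x^2\coth^2x+x^2\ge1+x^2$. Therefore

$$d^2\le\frac{y^2e^{y^2}}{1+x^2},\qquad\int d^2\,d\Delta\le\frac\pi4\beta\Delta_0^2e^{y^2}.\tag{10}$$

*(c) Detailed balance.* Let $\Omega_0=\Psi_0/\|\Psi_0\|_2$ and $p_\pm=(1+e^{\pm\beta\Delta})^{-1}$. Then

$$\alpha_\pm:=\|P_\mp UP_\pm\Omega_0\|_2=\sqrt{p_\pm q_\pm(t)} .$$

Since $U$ commutes with $\Psi$, we have $\|[U,\Omega_0]\|_2\le2d$. Moving $\Omega_0$ to the left and taking the adjoint gives

$$\alpha_\pm\le\sqrt{p_\mp q_\mp(-t)}+2d .$$

Add these two relations with weights $p_\mp$ and $p_\pm$. The Cauchy–Schwarz inequality and $p_+p_-\le\frac14$ give

$$\alpha_\pm\le\tfrac12\sqrt{q_\pm(t)+q_\mp(-t)}+2p_\pm d .$$

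Now $A_t=\sigma_z(t)-\sigma_z=2U^\dagger(P_+UP_--P_-UP_+)$ has norm at most 2. With $q$ the sum of the four probabilities $q_\pm(t)$, $q_\pm(-t)$, it follows that

$$\langle A_t^2\rangle^{1/2}\le2\sqrt{\alpha_+^2+\alpha_-^2}+2d\le\sqrt q+6d .\tag{11}$$

From (3) and $\mu\le\beta\nu$,

$$\chi(i\lambda)\le\frac\beta2\int_0^\infty\lambda e^{-\lambda t}\langle A_t^2\rangle\,dt .\tag{12}$$

Insert (11), apply Minkowski's inequality in $(\Delta,t)$, and use (8) and (10):

$$F(i\lambda,\Delta_0)\le\frac{\pi\beta\Delta_0^2}{4\lambda}\Big(1+\frac3{\sqrt2}e^{y^2/2}\sqrt{\beta\lambda}\Big)^2 .$$

For $\beta\Delta_0\le1$ the coefficient of $\sqrt{\beta\lambda}$ is below 3. For $\beta\Delta_0>1$ the right side with coefficient 3 exceeds 1, and (6) applies. This proves the first result.

*For every environment (7), every temperature and every $\lambda>0$,*

$$F(i\lambda,\Delta_0)\le\min\Big(1,\frac{\Delta_0^2}{\Delta_\lambda^2}\Big),\qquad \Delta_\lambda=\frac{\sqrt{4\lambda T/\pi}}{1+3\sqrt{\lambda/T}} .\tag{13}$$

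*Consequently, for $\Delta_{\max}\ge\Delta_\lambda$,*

$$0\le X(i\lambda)\le1+2\ln\frac{\Delta_{\max}}{\Delta_\lambda}.\tag{14}$$

The constant $4/\pi$ in (13) is optimal. An isolated TLS with $\epsilon^2=\Delta^2+\Delta_0^2$ has

$$\chi(i\lambda)=\frac{2\Delta_0^2\tanh(\beta\epsilon/2)}{\epsilon(\epsilon^2+\lambda^2)},$$

which gives $F\simeq\pi\beta\Delta_0^2/4\lambda$ for $\Delta_0\ll\lambda\ll T$.

**(ii)** For the *phonon bath* (2) the low-frequency limit can be found exactly. Fix any positive $T$, $\tilde\gamma$, $\omega_D$ and $\Delta_{\max}$. Constants in $O(\cdot)$ may depend on these, but not on $\Delta$, $\Delta_0$ or $\lambda$.

*(a) Polaron representation.* The polaron transformation [11] leaves $\sigma_z$ unchanged. It brings (1) to the form (7), with $H_\pm=H_B$ and $B$ a displacement operator. Define

$$f(u)=\tilde\gamma\Big(\frac{u\,e^{-|u|/\omega_D}}{1-e^{-\beta u}}\Big)^{1/2},\qquad G(t)=\int_{-\infty}^\infty f(u)^2e^{-iut}du,\tag{15}$$

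and $\check f(u)=f(-u)=e^{-\beta u/2}f(u)$. The function $f$ is positive, and $f,f'\in L^2$. Thus $G$ is bounded and $tG(t)\in L^2$, so $G\in L^1$. The familiar golden-rule rate [6,11] is $\Delta_0^2k$, where $k=k_++k_-$ and

$$k_\pm(\Delta)=\frac{e^{-G(0)}}4\int e^{\pm i\Delta t}\big(e^{G(t)}-1\big)dt=\frac\pi2e^{-G(0)}\sum_{n\ge1}\frac{(f^2)^{*n}(\pm\Delta)}{n!}.\tag{16}$$

Here $*n$ denotes the $n$-fold convolution, and $k_-=e^{-\beta\Delta}k_+$. We write

$$\langle\!\langle\,\cdot\,\rangle\!\rangle=\int(\,\cdot\,)\,\frac{\beta\,d\Delta}{4\cosh^2(\beta\Delta/2)}$$

for the thermal average over the bias. The function $k$ is bounded and is at least its $n=1$ term, so $\langle\!\langle|\ln k|\rangle\!\rangle<\infty$.

The series in $\Delta_0$ for $d^2$ and for the spin correlations are built from thermal averages of displacement operators. These averages are bounded by 1 and converge as the modes become dense. Hence (6), (10) and (13) persist for the continuous bath.

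That bath is described by the standard thermal representation [10,13–15]. Vectors are sums of products $m\otimes\Phi$, where $m$ is a $2\times2$ matrix with the Hilbert–Schmidt norm and $\Phi$ lies in the Fock space over $L^2(\mathbb R)$. Let $N$ be the number operator and $W(g)=\exp(a^\dagger(g)-a(g))$. The Liouvillian is $L=L_0+\Delta_0V$, with

$$\begin{aligned}L_0&=\tfrac12\Delta[\sigma_z,\cdot\,]+\int u\,a_u^\dagger a_u\,du,\\ V(m\otimes\Phi)&=-\tfrac12\sum_\pm\big[\sigma_\pm m\otimes W(\pm f)\Phi-m\sigma_\pm\otimes W(\pm\check f)\Phi\big].\end{aligned}\tag{17}$$

Note that $\|V\|\le1$. Put $e_\pm=P_\pm\otimes|0\rangle$. The equilibrium vector at $\Delta_0=0$ is $\Omega_0=\sqrt{p_+}e_++\sqrt{p_-}e_-$. The normalized equilibrium vector $\Omega$ satisfies $L\Omega=0$ and $\|\Omega-\Omega_0\|\le2d$. We shall use

$$(\sigma_z-p_++p_-)\,\Omega_0=\frac{\psi}{\cosh(\beta\Delta/2)},\qquad\psi=\sqrt{p_-}\,e_+-\sqrt{p_+}\,e_- .\tag{18}$$

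*(b) Auxiliary damping.* We need a small-$\Delta_0$ estimate with explicit uniformity in the bias. The tools are the frequency translation of Jakšić and Pillet [14] and the regularization by $N$ used in [10].

Let $\mathcal R_\eta=(\lambda+iL+\eta N)^{-1}$ and $r(\eta)=\langle\psi,\mathcal R_\eta\psi\rangle$. For $\eta>0$ put $\phi=\mathcal R_\eta\psi$ and $\tilde\phi=\mathcal R_\eta^\dagger\psi$. From $\lambda\|\phi\|^2+\eta\|N^{1/2}\phi\|^2=\mathrm{Re}\langle\phi,\psi\rangle$ we obtain

$$\|\phi\|\le\lambda^{-1},\qquad\|N^{1/2}\phi\|\le(\lambda\eta)^{-1/2},$$

and likewise for $\tilde\phi$.

The unitary translation $u\to u+\theta$ fixes $\psi$ and $N$. It sends $L_0$ to $L_0+\theta N$, and $V$ to an operator $V_\theta$ with translated $f$ and $\check f$. Since it leaves $r(\eta)$ unchanged, the resolvent identity gives, as $\theta\to0$,

$$\langle\tilde\phi,(N+\Delta_0V')\phi\rangle=0,\qquad V'=\partial_\theta V_\theta|_{\theta=0}.$$

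Because $f$ is real, the derivative of $W(f)$ is $a^\dagger(f')W(f)-W(f)a(f')$ on the domain of $N^{1/2}$. The other three terms of $V$ are analogous. Therefore

$$|r'(\eta)|=|\langle\tilde\phi,N\phi\rangle|=\Delta_0|\langle\tilde\phi,V'\phi\rangle|\le4\Delta_0\|f'\|\lambda^{-3/2}\eta^{-1/2}.$$

The common domain of $L_0$ and $N$ is a core for $L$, so $r(\eta)\to r(0)$ as $\eta\to0$. Integration gives

$$\lambda\,|r(\eta)-r(0)|\le8\|f'\|\,\Delta_0\sqrt{\eta/\lambda}.\tag{19}$$

*(c) The damped resolvent.* Assume $|\Delta|\ge\eta\ge\max(2\Delta_0,\lambda)$. Let $\Pi$ project on the span of $e_\pm$, and put $D=\lambda+iL_0+\eta N$. On the complement of this span, $\|D^{-1}\|\le1/\eta$. Since $\Pi V\Pi=0$, block inversion and a Neumann series give

$$\Pi\mathcal R_\eta\Pi=(\lambda+\Delta_0^2M)^{-1},\qquad\|M-\Pi VD^{-1}V\Pi\|\le2\Delta_0/\eta^2 .$$

Write $D^{-1}=\int_0^\infty e^{-tD}dt$ and evaluate the coherent-state overlaps. The diagonal elements of $\Pi VD^{-1}V\Pi$ are

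$$\frac{e^{-G(0)}}4\int_{-\infty}^\infty e^{-\lambda|t|\pm i\Delta t}\exp\big(e^{-\eta|t|}G(t)\big)\,dt .$$

The off-diagonal elements have the opposite sign, with $G$ replaced by the Fourier transform of $f\check f=e^{-\beta u/2}f^2$. That transform is also bounded by $G(0)$, and its product with $t$ is square integrable.

Expand the last exponential. Its constant term contributes at most $\lambda/2\eta^2$. Setting $\lambda=\eta=0$ in the other terms changes their sum by at most

$$\frac14\int|G(t)|\min(1,2\eta|t|)\,dt=O(\sqrt\eta),$$

by Cauchy–Schwarz. Hence

$$M=M_{\rm gr}+O\Big(\frac{\Delta_0+\lambda}{\eta^2}+\sqrt\eta\Big),\qquad M_{\rm gr}=\begin{pmatrix}k_+&-\sqrt{k_+k_-}\\-\sqrt{k_+k_-}&k_-\end{pmatrix}=k\,|\psi\rangle\langle\psi| .$$

The inverses of $\lambda+\Delta_0^2M$ and $\lambda+\Delta_0^2M_{\rm gr}$ both have norm at most $1/\lambda$. They therefore differ by at most $\Delta_0^2\|M-M_{\rm gr}\|/\lambda^2$. Choose $\eta=\Delta_0^{2/5}$ and use (19). For small $\Delta_0$,

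$$\lambda r(0)=\frac\lambda{\lambda+\Delta_0^2k}+O(\Delta_0^{1/10})\qquad\text{if }\ \Delta_0^{21/10}\le\lambda\le\Delta_0,\quad|\Delta|\ge\Delta_0^{2/5}.\tag{20}$$

*(d) Integration over the bias.* We have $\int\omega^2\nu(d\omega)=\langle\dot\sigma_z^2\rangle=\Delta_0^2$ and $0\le\beta-(2/\omega)\tanh(\beta\omega/2)\le\beta^3\omega^2/12$. Thus

$$\chi(i\lambda)=\beta\Big\langle\sigma_z\Omega,\frac{L^2}{L^2+\lambda^2}\,\sigma_z\Omega\Big\rangle+O(\Delta_0^2).$$

Since $L\Omega=0$, we may subtract $p_+-p_-$ from $\sigma_z$. Then (10) and (18) give

$$\chi(i\lambda)=\frac{\beta\,[1-\lambda\,\mathrm{Re}\,r(0)]}{\cosh^2(\beta\Delta/2)}+O(\Delta_0).\tag{21}$$

Use (20) and (21) for $\Delta_0^{2/5}\le|\Delta|\le E=\Delta_0^{-1/2}$. Smaller biases contribute $O(\Delta_0^{2/5})$, because $\chi\le\beta$. Larger ones contribute $O(e^{-\beta E}+\Delta_0)$, by $\chi\le-2\partial_\Delta\langle\sigma_z\rangle$ and (10). In the range of $\lambda$ given in (20), it follows that

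$$F(i\lambda,\Delta_0)=F_{\rm gr}(i\lambda,\Delta_0)+O(\Delta_0^{1/10}),\qquad F_{\rm gr}(z,\Delta_0)=\Big\langle\!\!\Big\langle\frac{\Delta_0^2k}{\Delta_0^2k-iz}\Big\rangle\!\!\Big\rangle .\tag{22}$$

Both functions decrease with $\lambda$ and lie in $[0,1]$. Their values at the two ends of the range therefore control all other $\lambda$:

$$\sup_{\lambda>0}|F-F_{\rm gr}|\le O(\Delta_0^{1/10})+\Big\langle\!\!\Big\langle\frac{\Delta_0^{1/10}}{\Delta_0^{1/10}+k}\Big\rangle\!\!\Big\rangle .\tag{23}$$

The right side is integrable against $d\Delta_0/\Delta_0$ on $(0,1)$, since its last term gives $10\langle\!\langle\ln(1+1/k)\rangle\!\rangle<\infty$.

*(e) Large tunnelling amplitudes.* To fix the additive term in the velocity we need the auxiliary fact

$$\lim_{\lambda\to0}F(i\lambda,\Delta_0)=1\qquad\text{for every }\Delta_0>0 .\tag{24}$$

By (3) and (6), it suffices that the time average of $\sigma_z$ be a multiple of the identity. Ref. [10] covers only small $\Delta_0$, so we give an argument based on the idea of asymptotic fields [16].

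The observables form the von Neumann algebra $\mathfrak M$ generated by the spin matrices and the $W(g)$ with $g(-u)=e^{-\beta u/2}\overline{g(u)}$. We use the following standard facts [13,15]. The centre of $\mathfrak M$ is trivial. Its dynamics $\tau_t(A)=e^{iLt}Ae^{-iLt}$ is the free one perturbed by the tunnelling term. The vectors $\Omega_0$ and $\Omega$ are cyclic for the commutant, so a bounded family in $\mathfrak M$ that tends to zero on either vector tends to zero strongly.

Put $g_t=e^{-iut}g$. We first show that $[A,W(g_t)]\to0$ strongly as $|t|\to\infty$, for every $A\in\mathfrak M$. For polynomials in the generators this follows from the Weyl relations and the Riemann–Lebesgue lemma. For general $A$, Kaplansky's theorem gives polynomials $A_n$ with $\|A_n\|\le\|A\|$ and $(A-A_n)\Omega_0\to0$. Choose $A'$ in the commutant with $\|(W(g)-A')\Omega_0\|<\varepsilon$. Evolving $A'$ freely gives, uniformly in $t$,

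$$\|(A-A_n)W(g_t)\Omega_0\|\le2\|A\|\varepsilon+\|A'\|\,\|(A-A_n)\Omega_0\| ,$$

which proves the assertion.

Now take $g$ such that $(1-e^{-\beta u})fg$, restricted to $u>0$, is smooth with compact support in $(0,\infty)$. Such $g$ are dense, since $f>0$. The functions

$$\vartheta(t)=2\,\mathrm{Im}\langle f,g_t\rangle=2\,\mathrm{Im}\int_0^\infty(1-e^{-\beta u})fg\,e^{-iut}du$$

comprise all real functions whose Fourier transform is smooth with compact support away from zero.

The unitary $Y_t=W(g_t)e^{-i\vartheta(t)\sigma_z/2}$ commutes with $\sigma_\pm W(\pm f)$. Hence $S_t=\tau_t(Y_t)$ obeys

$$\dot S_t=-\tfrac i2\dot\vartheta(t)\,S_t\,\sigma_z(t).$$

Thus $O_{s,t}=S_s^\dagger S_t$ is a time-ordered exponential of $-\frac i2\dot\vartheta\sigma_z$. It converges in norm as either time becomes infinite.

Let $\Lambda\in\mathfrak M$ be invariant under $\tau_t$. Then $\|[\Lambda,S_t]\Omega\|=\|[\Lambda,Y_t]\Omega\|\to0$, so $S_t^\dagger\Lambda S_t\to\Lambda$ strongly as $t\to\pm\infty$. Consequently $\Lambda$ commutes with $O_{-\infty,\infty}$. Scaling $g$ and taking the term of first order gives

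$$\int\dot\vartheta(t)\,[\Lambda,\sigma_z(t)]\,dt=0$$

for all the above $\vartheta$. The bounded function $[\Lambda,\sigma_z(t)]$ therefore has its Fourier transform supported at zero, and is constant.

This has two consequences. First, every invariant element commutes with the unitary

$$\Sigma=\dot\sigma_z/\Delta_0=i\big(\sigma_+W(f)-\sigma_-W(-f)\big).$$

Second, $[\Lambda,\sigma_z]$ is itself invariant, and so commutes with $\Sigma$. It also anticommutes with $\Sigma$, because $\sigma_z$ does. Hence $[\Lambda,\sigma_z]=0$.

It follows that $\Lambda$ commutes with $O_{0,t}$. Letting $t\to\infty$ in $S_t^\dagger\Lambda S_t=O_{0,t}^\dagger S_0^\dagger\Lambda S_0O_{0,t}$ shows that it commutes with $S_0$, and hence with $W(g)$. By density it commutes with all the Weyl operators in $\mathfrak M$. Together with $\sigma_z$ and $\Sigma$ these generate $\mathfrak M$, so $\Lambda$ is a scalar. The time average of $\sigma_z$ exists in $\mathfrak M$ by the mean ergodic theorem and is invariant. This proves (24).

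*(f) The ensemble.* Define

$$X_{\rm gr}(z)=2\int_{\Delta_{\min}}^{\Delta_{\max}}F_{\rm gr}\,\frac{d\Delta_0}{\Delta_0}=\Big\langle\!\!\Big\langle\ln\frac{\Delta_{\max}^2k-iz}{\Delta_{\min}^2k-iz}\Big\rangle\!\!\Big\rangle .$$

By (24), $F-F_{\rm gr}\to0$ as $\lambda\to0$ for each $\Delta_0$. Dominated convergence with (23) gives

$$X(i\lambda)-X_{\rm gr}(i\lambda)\to0,\qquad\text{uniformly in }\Delta_{\min}.\tag{25}$$

To reach real frequencies, note that (3) implies

$$X(\lambda\zeta)-X(i\lambda)=(1+\zeta^2)\int_0^\infty\frac{1+x^2}{x^2-\zeta^2}\,\rho_\lambda(dx)$$

with a positive measure $\rho_\lambda$. There is a similar representation for $X_{\rm gr}$. The masses of both measures stay bounded as $\lambda\to0$: take $\zeta=2i$, and use (25) and $X_{\rm gr}(i\lambda)-X_{\rm gr}(2i\lambda)\le\ln2$.

By (25), the difference of the measures tends to zero on each function $(1+x^2)/(x^2+a^2)$ with $0<a\ne1$. The closed span of these functions contains all powers of $1/(1+x^2)$, and hence all continuous functions on $[0,\infty]$. Integrating the kernel at $\zeta=s+i0$ against a smooth weight $w(s)$ of compact support in $(0,\infty)$ produces such a continuous function. Therefore

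$$\int w(s)\,[X-X_{\rm gr}](\omega s+i0)\,ds\to0\qquad(\omega\to0).$$

We call this a band average. The relative width of the band is fixed, but may be arbitrarily small. With (5) we have proved the second result.

*For every $T$, $\tilde\gamma$, $\omega_D$ and $\Delta_{\max}$, in band average as $\omega\to0$ and uniformly in $\Delta_{\min}$,*

$$Q^{-1}=C\,\Big\langle\!\!\Big\langle\arctan\frac{\omega}{\Delta_{\min}^2k}\Big\rangle\!\!\Big\rangle+o(1),\tag{26}$$

$$\frac{\delta v}v=\frac C4\,\Big\langle\!\!\Big\langle\ln\frac{\omega^2+\Delta_{\min}^4k^2}{\Delta_{\max}^4k^2}\Big\rangle\!\!\Big\rangle+o(1).\tag{27}$$

*In particular, for $\Delta_{\min}=0$,*

$$Q^{-1}=\frac\pi2C+o(1),\qquad\frac{\delta v}v=\frac C2\Big[\ln\frac\omega{\Delta_{\max}^2}-\langle\!\langle\ln k\rangle\!\rangle\Big]+o(1).\tag{28}$$

The plateau thus survives all multiphonon processes. The coefficient of $\ln\omega$ is independent of temperature, so there is no term $T\ln\omega$.

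The temperature dependence in (28) simplifies for $T\ll\omega_D$. Put

$$\varphi=(\pi\tilde\gamma T)^2=(2T/\pi T^*)^2,$$

where $T^*=2/\pi^2\tilde\gamma$ is the crossover temperature of [4]. For $\omega_D\to\infty$ one has the known forms [6]

$$G(0)-\tilde\gamma^2\omega_D^2\to\frac\varphi3,\qquad G(t-i\beta/2)\to\frac{\varphi}{\cosh^2\pi Tt}.$$

The integrals $I_n=\int\cos(qs)\cosh^{-2n}s\,ds$ satisfy $I_1=\pi q/\sinh(\pi q/2)$ and $I_{n+1}=I_n(q^2+4n^2)/[2n(2n+1)]$. With $q=\beta\Delta/\pi$, eq. (16) becomes

$$e^{\tilde\gamma^2\omega_D^2}k\to\frac\pi2\tilde\gamma^2\Delta\coth\frac{\beta\Delta}2\;e^{-\varphi/3}\,\mathcal S(q,\varphi),\qquad\mathcal S=\sum_{n\ge1}\frac{\varphi^{n-1}}{n!}\prod_{j=1}^{n-1}\frac{q^2+4j^2}{2j(2j+1)} .$$

The series in (16) increases with $\omega_D$, so the limit may be taken inside $\langle\!\langle\ln k\rangle\!\rangle$. Up to a constant independent of $\omega$ and $T$, the velocity (28) tends to

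$$\frac{\delta v}v=\frac C2\Big[\ln\frac\omega T-\Theta(\varphi)\Big],\qquad\Theta=\langle\!\langle\ln\mathcal S\rangle\!\rangle-\frac\varphi3=\begin{cases}\frac1{36}\varphi+o(\varphi), & T\ll T^*,\\[1mm] \frac23\varphi-\frac32\ln\varphi+O(1), & T\gg T^*.\end{cases}\tag{29}$$

The first case follows from $\langle\!\langle q^2\rangle\!\rangle=\frac13$ and the bound $0\le\ln\mathcal S\le\varphi(1+q^2/6)$. The second follows from Laplace's method at $q=0$ and the bound $1\le\mathcal S(q,\varphi)/\mathcal S(0,\varphi)\le2/I_1$. The one-phonon law $-\frac12C\ln T$ thus crosses over to a quadratic decrease.

The sum rule (6) shows why [4] found linear laws. There the spin polarization is neglected above $T^*$, and every TLS with splitting up to the damping $\tilde\Gamma=T^2/T^*$ receives a static susceptibility of order $\beta$. The bias integral then grows as $T/T^*$, whereas its exact value is constant.

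We now compare with the data on Suprasil W fitted in [4]. Eqs. (26)–(29) are asymptotic, and we have not estimated how fast the limit is reached. The comparison therefore uses only (14). The Kramers–Kronig relations give

$$\frac2\pi\int_0^\infty\frac{\lambda\,d\omega}{\omega^2+\lambda^2}\,\frac{\delta v}v=-\frac1\pi\int_0^\infty\frac{\omega\,Q^{-1}\,d\omega}{\omega^2+\lambda^2}=-\frac C2X(i\lambda).\tag{30}$$

This averaged velocity shift is never positive. Between any reference temperature and $T$ it can thus fall by at most $C[\frac12+\ln(\Delta_{\max}/\Delta_\lambda)]$.

At 11.4 kHz and 19 K we have $\lambda=5.5\times10^{-7}$ K and $\Delta_\lambda=3.6$ mK. For bare tunnelling amplitudes up to 500 K, about the Debye temperature, the bound is $12.3\,C$. Even for $\Delta_{\max}=1$ eV it is only $15.5\,C$. The data and the fitted curve in Fig. 2 of [4] fall by about $7\times10^{-3}=25\,C$, with $C=2.8\times10^{-4}$. This would require $\Delta_{\max}\gtrsim10^8$ K.

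The average in (30) equals the value at $\omega=\lambda$ when $\delta v/v$ is linear in $\ln\omega$, as it is in the high-temperature law of [4]. In general the two differ by at most 1.2 times the largest slope with respect to $\ln\omega$. The measured slope quoted in [4] is about $1.4\,C$ at 19 K, far too small to close the gap. Table 1 collects the comparison.

A last remark concerns the absorption peak near 30 K. By (26), a lower cutoff on $\Delta_0$ can only reduce the limiting friction below $\pi C/2$, so it cannot produce a peak above the plateau. For more general environments, (14) limits the frequency integral (30) but does not forbid a local peak. Neither result restricts thermal activation through excited states of the double well [7–9], which lies outside the Hamiltonian (7).

To summarize, the tunnelling model with the spin-phonon Hamiltonian has the low-frequency response (26)–(28) at all temperatures and couplings. No environment coupled as in (7) can lower the averaged sound velocity beyond the logarithmic bound (14). An explanation of the observed linear decrease must therefore give up either the two-level description (7) or the standard distribution.

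**Table 1.** Mode-coupling and exact results above $T^*$. The exact entries in the first three rows are low-frequency limits with $\Delta_{\min}=0$. The last is the bound on the average (30) for $\Delta_{\max}=500$ K.

| | Mode coupling [4] | Exact |
|---|---|---|
| $Q^{-1}$ | rises linearly with $T$ | $\pi C/2$ |
| Coefficient of $\ln\omega$ in $\delta v/v$ | $(\frac14+\frac\pi{16})\,C\,T/T^*$ | $C/2$ |
| Leading $T$ dependence of $\delta v/v$, $T^*\ll T\ll\omega_D$ | $\propto-T\ln(T^2/T^*\omega)$ | $-\frac{4}{3\pi^2}C\,(T/T^*)^2$ |
| Velocity decrease up to 19 K at 11.4 kHz | $\approx7\times10^{-3}$ | $\le3.5\times10^{-3}$ |
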